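\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title[Comparison of HQFTs via Heegaard diagrams]{Comparison of the state sum and surgery HQFTs via Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev and Virelizier proved that the state sum graph HQFT of a spherical $G$-fusion category is isomorphic to the surgery graph HQFT of its $G$-center. We give a simpler proof by induction on Heegaard diagrams. It requires neither the invariance of state sums under moves nor a computation of the vector spaces attached to surfaces.
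\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a discrete group. A 3-dimensional Homotopy Quantum Field Theory (HQFT) with target $K(G,1)$ is a TQFT for surfaces and cobordisms carrying principal $G$-bundles \cite{Tu1}. Turaev and Virelizier produced such theories in two ways. State sums derive an HQFT $|\cdot|_\cc$ from a spherical $G$-fusion category $\cc$ \cite{TV2}, and surgery derives an HQFT $\tau_\bb$ from a $G$-modular category $\bb$ \cite{TV4}. In \cite{TV6} they showed that the two agree when $\bb$ is the $G$-center of $\cc$. The purpose of this paper is to simplify the proof.

Suppose that $\cc$ is an additive spherical $G$-fusion category over an algebraically closed field $\kk$ and that $D=\dim(\cc_1)$ is non-zero. Set $\bb=\zz_G(\cc)$. Allowing $\bb$-colored marked points in surfaces and $\bb$-colored ribbon graphs in cobordisms enlarges the category $\Cob^G$ of $G$-cobordisms to a category $\Cob^G_\bb$. A \emph{graph HQFT} over $\bb$ is a symmetric strong monoidal functor from $\Cob^G_\bb$ to vector spaces. We prove the main theorem of \cite{TV6}:

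\begin{thm}\label{main}
The state sum and surgery constructions extend $|\cdot|_\cc$ and $\tau_\bb$ to graph HQFTs over $\bb$, and these two graph HQFTs are isomorphic.
\end{thm}

Restriction to $\Cob^G$ gives:

\begin{cor}
The HQFTs $|\cdot|_\cc$ and $\tau_{\zz_G(\cc)}$ are isomorphic.
\end{cor}

The proof in \cite{TV6} first shows that the state sum is invariant under moves on graph diagrams in skeletons. It then computes the spaces of all surfaces, using the coend of the center, and the vectors of solid tori. It concludes by a criterion for two theories to be isomorphic. Each of these steps adapts an argument from the monograph \cite{TV5}.

We evaluate each state sum directly, without knowing that it is an invariant. For a closed manifold, the sum can be read off a Heegaard diagram. Any such diagram is obtained from a diagram of $S^3$ by repeatedly replacing a curve with one that meets it once. This replacement is a surgery on a knot, and an orthogonality relation for half-braidings shows that the sum changes by exactly the surgery formula. The same relation expresses any boundary condition as a combination of graphs in handlebodies. It follows formally that the state sum operator of a cobordism $M$ factors as
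\[
|M|^\circ=\iota\circ\tau(M)\circ\rho \qquad\text{with}\qquad \rho\circ\iota=\id,
\]
where $\tau(M)$ is the surgery operator. This one formula gives invariance, functoriality, and the isomorphism.

We rely on the results that define the surgery side, namely the modularity of $\zz_G(\cc)$ \cite{TV3} and the construction of \cite{TV4}, and on the Hatcher--Thurston theorem that cut systems are connected by simple moves \cite{HT}. These are stated where needed. From \cite{TV6} we take only definitions, and we do not use the case $G=1$.

That case is due to Turaev and Virelizier \cite{TV1} and to Balsam and Kirillov \cite{KB,Ba}. Our tools also have earlier sources. State sums were read off handle decompositions by Roberts \cite{Ro}. The spaces of nets, with their handle and cutting maps, come from Kirillov \cite{Ki} and Bartlett \cite{Bar}; graded versions appear in \cite{DST,CGHP}. The orthogonality relation is a form of the known decomposition of Ocneanu's tube algebra (see \cite{Mu,Ki}), and it replaces the torus vector formula of \cite{TV6}. The closest recent work is by Bridges, Cui, and Geer \cite{BCG}, who compare the invariants of closed manifolds for ungraded, possibly non-semisimple, categories. They construct an invariant of center-colored graphs from Heegaard diagrams and then convert a surgery link into a Heegaard diagram; they also use a version of the trace formula \eqref{trace} below. Our contribution is the induction on cut systems, which makes an invariance proof unnecessary, and the factorization above.

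Section~\ref{s-prelim} recalls the surgery side. Sections~\ref{s-nets} and~\ref{s-orth} set up the calculus of nets and prove the orthogonality relation. Section~\ref{s-heeg} treats Heegaard diagrams, Section~\ref{s-sums} puts state sums in Heegaard form, and Section~\ref{s-proof} completes the proof.

The symbols $G$, $\kk$, $\cc$, $D$, $\bb$ keep the above meaning everywhere. All manifolds are compact and oriented, and all bundles are principal right $G$-bundles.

\section{Colored graphs and the surgery invariant}\label{s-prelim}

This section collects the definitions and known facts that we need. Colorings are described by means of bundles rather than base points.

\subsection{The $G$-center}
Diagrams are read from bottom to top, and a strand directed downward represents its color. Let $I=\amalg_g I_g$ and $\jj=\amalg_g\jj_g$ be representative sets of simple objects of $\cc$ and $\bb$, sorted by degree, with $\un\in I_1$. We write $|X|$ for the degree of $X$ and $d_X$ for its dimension. Simple objects have non-zero dimension, and
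\begin{equation}\label{dim}
\sum_{i\in I_g}d_i^2=D\qquad\text{for all } g\in G,
\end{equation}
see \cite[Section 4]{TV2}. For $X\in\cc$ and $i\in I$, bases $(a_\lambda)$ of $\Hom_\cc(i,X)$ and $(b_\lambda)$ of $\Hom_\cc(X,i)$ are \emph{dual} if $b_\lambda a_\mu=\delta_{\lambda,\mu}\id_i$. The identity $\id_X=\sum_{i,\lambda}a_\lambda b_\lambda$ is called \emph{fusion}.

An object of $\bb$ is an object $J$ of $\cc$ with a half-braiding $\sigma_{J,X}\co J\otimes X\to X\otimes J$ defined for $X\in\cc_1$. We suppress the forgetful functor. By \cite{TV3}, $\bb$ is an additive $G$-modular category, and by \cite[Theorem 5.4]{TV5} it is anomaly free with rank $D$. Its crossing consists of pivotal monoidal autoequivalences $\varphi_g$ with coherent monoidal isomorphisms $\varphi_2(h,g)\co\varphi_h\varphi_g\to\varphi_{gh}$ and $\varphi_0\co\id\to\varphi_1$. Its braiding is constructed in \cite{TV3} as the restriction of isomorphisms
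\[
t_{J,X}\co J\otimes X\to X\otimes\varphi_{|X|}(J)
\]
defined for all homogeneous $X\in\cc$. They are natural in both variables, multiplicative in both variables up to the constraints of $\varphi$, and equal to $(\id_X\otimes\varphi_0)\sigma_{J,X}$ for $X\in\cc_1$.

\subsection{Families}
A \emph{family} over a right $G$-torsor $E$ consists of homogeneous objects $u(p)\in\bb$, $p\in E$, and isomorphisms $u_{p,g}\co u(pg)\to\varphi_g(u(p))$ such that
\[
u_{p,1}=\varphi_0,\qquad u_{p,gh}=\varphi_2(h,g)\,\varphi_h(u_{p,g})\,u_{pg,h}.
\]
Morphisms of families are pointwise morphisms commuting with these isomorphisms. Tensor products and duals are defined pointwise. Evaluation at any $p$ is an equivalence between families and homogeneous objects of $\bb$; the family with value $J$ at $p$ is $pg\mapsto\varphi_g(J)$. Set
\[
\kappa_{u(p),X}=(\id_X\otimes u_{p,|X|}^{-1})\,t_{u(p),X}\co u(p)\otimes X\to X\otimes u(p|X|).
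\]
The constraints of $\varphi$ cancel against those of $u$, and the properties of $t$ become:
\begin{itemize}
\item[(K1)] $\kappa$ is natural in $X$, and $\kappa_{u(p),X\otimes Y}=(\id\otimes\kappa_{u(p|X|),Y})(\kappa_{u(p),X}\otimes\id)$;
\item[(K2)] $\kappa$ is natural in $u$, and $\kappa_{(u\otimes u')(p),X}=(\kappa_{u(p),X}\otimes\id)(\id\otimes\kappa_{u'(p),X})$;
\item[(K3)] $\kappa_{u(p),X}=\sigma_{u(p),X}$ for $X\in\cc_1$.
\end{itemize}

\subsection{Colored graphs and surfaces}
The \emph{monodromy} of a loop at a point $p$ of a bundle is the element $\mu\in G$ such that the lift of the loop starting at $p$ ends at $p\mu^{-1}$.

Let $\Omega$ be a ribbon graph in a 3-manifold $M$, made of oriented arcs and coupons, with a bundle over $M\setminus\Omega$. By a \emph{lift} of an arc or coupon we mean a section of the bundle over its copy pushed along the framing. The lifts of a given arc or coupon form a torsor. A \emph{coloring} gives each arc a family $u$ over its lifts, where $|u(p)|$ is the monodromy at $p$ of the meridian having linking number $-1$ with the arc. It gives each coupon a morphism of families from its inputs to its outputs. A \emph{colored graph} is a ribbon graph with a bundle and a coloring.

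A \emph{colored surface} is a closed surface with the structure seen on the boundary of a colored graph. It has finitely many marked points, a bundle over their complement, and a sign, a tangent direction, and a family at each marked point. Each component also has a base point with a chosen point in its fiber. The objects of $\Cob^G_\bb$ are colored surfaces. Its morphisms are cobordisms containing colored graphs, up to isomorphism and insertion of identity coupons.

This is the category of \cite{TV6} in other words. A path from a base point to an arc, called a track there, determines a lift of the arc, and the axioms for the colors of tracks become the axioms of a family. Conjugation in a closed component only changes a chosen point in a fiber, which we do not record.

\subsection{The surgery invariant}
Let $F(\Omega)\in\kk$ be the invariant of a colored graph $\Omega\subset S^3$ defined in \cite{TV4}; its computation from a diagram is recalled in Section~\ref{s-layers}. The surgery invariant $\tau(M,\Omega)$ of a colored graph in a closed 3-manifold \cite{TV4} is multiplicative under disjoint union and satisfies
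\begin{align}
\tau(S^3,\Omega)&=D^{-1}F(\Omega),\label{S1}\\
\tau(M_K,\Omega)&=D^{-1}\sum_{J\in\jj_g}d_J\,\tau(M,\Omega\cup K_J).\label{S2}
\end{align}
Here $K\subset M\setminus\Omega$ is a framed oriented knot, $M_K$ is the result of surgery on $K$, and $\Omega$ is colored as a graph in $M_K$. The bundle restricts to $M\setminus(\Omega\cup K)$ and has a section $p$ over the longitude of $K$. The element $g$ is the monodromy of the meridian at $p$, and $K_J$ is the knot $K$ with color $J$ at $p$ and an identity coupon. Indeed, $\tau$ is defined by applying \eqref{S2} to all components of a surgery link in $S^3$ and then using \eqref{S1}. The general case of \eqref{S2} follows by adding $K$ to a surgery link for $M$.

\subsection{The surgery functor}\label{s-functor}
For a colored surface $\Sigma$, let $\tau(\Sigma)$ be the span of all morphisms $\emptyset\to\Sigma$, modulo those combinations $x$ for which $\tau(W\circ x)=0$ for every $W\co\Sigma\to\emptyset$. This is the universal construction of \cite{BHMV}. Composition makes $\tau$ a functor with $\tau(\emptyset)=\kk$, and gluing gives a non-degenerate pairing $(\cdot,\cdot)$ between $\tau(\Sigma)$ and $\tau(-\Sigma)$. Disjoint union defines maps
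\begin{equation}\label{mon}
\tau(\Sigma)\otimes\tau(\Sigma')\to\tau(\Sigma\sqcup\Sigma').
\end{equation}
They preserve the pairings and are therefore injective. We will prove that they are bijective, so that $\tau$ is a graph HQFT.

A \emph{cut system} in a connected surface of genus $n$ is a set of $n$ disjoint simple closed curves with connected complement. Let $\Sigma$ bound a handlebody in which a cut system $\beta$ bounds disks. A \emph{standard graph} in this handlebody is a ribbon graph with one coupon, drawn on $\Sigma$ without crossings. It has one arc crossing each curve of $\beta$ once, one arc leading to each marked point, and no other arcs or intersections with $\beta$. For disconnected $\Sigma$ we take disjoint unions.

The surgery HQFT $\tau_\bb$ of \cite{TV4} is built from the numbers $\tau(M,\Omega)$ by the method of \cite[Chapter IV]{Tu0} and \cite[Chapter VII]{Tu1}. We need only the following description of that construction.
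\begin{itemize}
\item[(R)] The colorings $x$ of a standard graph for $\Sigma$ give vectors spanning $\tau_\bb(\Sigma)$. The colorings $y$ of a standard graph for $-\Sigma$ give covectors spanning its dual. Both are multiplicative under disjoint union, and the matrix coefficient of a cobordism $M$ between $x$ and $y$ is $\tau(y\circ M\circ x)$.
\end{itemize}

\section{Nets in surfaces}\label{s-nets}

We define a vector space of $\cc$-colored graphs in a surface and three operations on it.

\subsection{Nets}
A \emph{net} in a colored surface $S$ is an oriented graph $\Gamma\subset S$, possibly with circle components, together with a section $s$ of the bundle over $S\setminus\Gamma$. Its edges are colored by homogeneous objects of $\cc$ and its vertices by morphisms, as in the graphical calculus. We impose two conditions.

First, the \emph{jump} of $s$ across an edge colored by $X$ is $|X|$. This means that, if the edge points downward, the section on its right is the continuation of the section on its left multiplied by $|X|$. Second, each marked point is the free end of an edge, called its \emph{leg}. The leg reaches the point traveling in its tangent direction and is oriented according to its sign. It is colored by $u(p)$, where $u$ is the family of the marked point and $p$ is the value of $s$ just beyond that point.

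A strand carrying a family $u$ may \emph{pass over} a strand colored by $X$. Such a crossing stands for a vertex: turn it so that both strands point downward, and color it by $\kappa_{u(p),X}$ if it is positive and by the inverse if it is negative. Applying (K1) and (K2) to the duality morphisms shows that reversing a strand amounts to dualizing its color. Hence (K1) allows the upper strand to slide over any diagram of $\cc$, and (K2) allows any morphism of families to slide over a strand.

Let $\nn(S)$ be the span of all nets, modulo isotopy and the following relations.
\begin{itemize}
\item[(N1)] A combination of nets which agree outside a disk without marked points is zero if the corresponding combination of morphisms in the disk is zero.
\item[(N2)] An edge may be pushed across a marked point, after which the leg passes over it.
\end{itemize}
Since $\cc$ is spherical, a net in an unmarked sphere has a well-defined value in $\kk$.

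\subsection{Layers}\label{s-layers}
A \emph{layer} is a colored graph $\Omega\subset S\times[0,1]$ given by a diagram in $S$, with framing pointing down toward $S\times 0$. Near its ends an arc bends to the vertical; as it rises, its projection advances in the direction of the marked point. A layer is a cobordism between two colored structures $S_0$, $S_1$ on $S$.

Given a net $\Gamma$ in $S_0$ in general position, draw the diagram of $\Omega$ over it and transport the section of $\Gamma$ vertically. This gives a section over the complement of the picture in $S_1$. It also gives a lift of each coupon and of each piece of an arc between two consecutive overpasses. Color these by the values of the coloring at their lifts. When an arc passes over a strand colored by $X$, its lifts on the two sides differ by $|X|$, so the crossing is of the kind just described. The jump across an arc is the monodromy of its meridian. We thus obtain a net $\Omega*\Gamma$ in $S_1$.

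Identity coupons do not affect this net, and
\[
\Omega'*(\Omega*\Gamma)=(\Omega'\circ\Omega)*\Gamma,
\]
because the braiding of $\bb$ is the restriction of $t$. For the same reason, if $S$ is an unmarked sphere, the value of $\Omega*\emptyset$ is $F(\Omega)$: this is how \cite{TV4} evaluates a diagram. Here and below, $\emptyset$ denotes an empty net with some section.

\begin{lem}\label{l-layer}
The formula $\Gamma\mapsto\Omega*\Gamma$ defines a linear map $\nn(S_0)\to\nn(S_1)$.
\end{lem}
\begin{proof}
During a generic isotopy of $\Gamma$ the picture changes in five ways. An edge gains or loses two crossings with an arc; a vertex passes under an arc; an edge passes under a crossing; an edge passes under a coupon; or an edge passes an upper end of $\Omega$. In the first three cases an upper strand slides over a diagram of $\cc$, and (K1) applies. The fourth case is (K2), and the fifth is (N2) in $S_1$. So the class of $\Omega*\Gamma$ is invariant under isotopy of $\Gamma$. The disk in (N1) can now be shrunk and moved off the diagram, so (N1) is respected. Finally, (N2) at a lower end of $\Omega$ changes $\Omega*\Gamma$ only by an isotopy.
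\end{proof}

\subsection{Handles}
Let $\beta$ be a system of disjoint simple closed curves in $S$ along which the bundle is trivial. Let $S_\beta$ be obtained by cutting along $\beta$ and capping with disks, over which we extend the bundle. A net $\Gamma$ in $S_\beta$ missing the caps can be drawn in $S$. Its section has some jump $g$ across each curve of $\beta$. Add this curve to the net with the formal color
\[
\omega_g=\sum_{i\in I_g}d_i\,i .
\]
Call the result $h_\beta(\Gamma)$. It does not depend on the orientations of the curves.

\begin{lem}\label{l-handle}
An edge may be slid over a curve colored by $\omega_g$. Consequently, $h_\beta$ is a linear map $\nn(S_\beta)\to\nn(S)$.
\end{lem}
\begin{proof}
Let $X$ be the color of the edge. Fuse the edge with the curve along a short segment. This gives a sum over $i\in I_g$ and $j\in I_{|X|g}$, with weights $d_id_j$, of nets with two new vertices. These vertices run over bases of $\Hom(j,X\otimes i)$ and $\Hom(X\otimes i,j)$ that are dual for the trace pairing. That pairing is the value of a theta graph, so it is unchanged by rotating the vertices.

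Carry one vertex around the curve until the segment colored by $i$ is short. Then undo the fusion, this time summing over $i$. The curve is now colored by $\omega_{|X|g}$ and the edge has been slid over it. Such slides account for all passages of edges across the caps, which proves the second claim.
\end{proof}

Directly from the definitions, $h_\beta(\Omega*\Gamma)=\Omega*h_\beta(\Gamma)$ for a layer $\Omega$ whose diagram misses the caps.

\subsection{Evaluation}\label{s-eval}
Let $S$ be unmarked and let $\alpha$ be a system of curves such that $S_\alpha$ consists of spheres. Cut a net $\Gamma$ along $\alpha$. If $X$ is the product of the colors met by a curve, close the two sides with vertices running over dual bases of $\Hom_\cc(\un,X)$ and $\Hom_\cc(X,\un)$. Multiply the values of the spheres and sum over the bases. Denote the result by $\langle\Gamma\rangle_\alpha$.

The tensor $\sum_\lambda a_\lambda\otimes b_\lambda$ is natural in $X$ and invariant under cyclic rotation of the factors of $X$. So vertices may be moved across $\alpha$, and $\langle\cdot\rangle_\alpha$ is a linear form on $\nn(S)$. A curve of $\alpha$ whose two sides lie on different spheres may be deleted without changing this form. Indeed, the two spheres give morphisms $f'\co\un\to X$ and $f\co X\to\un$, and $\sum_\lambda(fa_\lambda)(b_\lambda f')=ff'$.

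\section{The orthogonality relation}\label{s-orth}

We prove the one algebraic identity behind the comparison and draw its consequences for nets.

\subsection{The relation}
\begin{lem}\label{l-orth}
Let $i\in I_g$ and $j\in I_1$. For each $J\in\jj_g$, choose dual bases $a_\lambda\co i\to J$ and $b_\lambda\co J\to i$ in $\cc$. Then
\begin{equation}\label{orth}
\sum_{J\in\jj_g}d_J\sum_\lambda(\id_j\otimes b_\lambda)\,\sigma_{J,j}\,(a_\lambda\otimes\id_j)=
\begin{cases}D\,d_i\,\id_i&\text{if } j=\un,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}
\begin{proof}
We use the standard induced object $Q=\bigoplus_{l\in I_1}l^*\otimes i\otimes l$, with inclusions $r_l$ and projections $\pi_l$. The inclusions extend to a dinatural family $r_Y\co Y^*\otimes i\otimes Y\to Q$, $Y\in\cc_1$, by $r_Y=\sum_{l,\mu}r_l(a_\mu^*\otimes\id_i\otimes b_\mu)$, where $\id_Y=\sum_{l,\mu}a_\mu b_\mu$. Define
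\begin{equation}\label{half}
\sigma_{Q,X}(r_Y\otimes\id_X)=(\id_X\otimes r_{Y\otimes X})(\coev_X\otimes\id_{Y^*\otimes i\otimes Y\otimes X}).
\end{equation}
This is natural and multiplicative in $X\in\cc_1$ and is the identity for $X=\un$. By rigidity it is invertible, so $Q\in\bb_g$.

By \eqref{half} with $Y=\un$, a morphism $w\co Q\to J$ in $\bb$ is recovered from $f=wr_\un$ by
\begin{equation}\label{adj}
wr_Y=(\ev_Y\otimes\id_J)\bigl(\id_{Y^*}\otimes\sigma_{J,Y}(f\otimes\id_Y)\bigr).
\end{equation}
Conversely, for any $f\co i\to J$ in $\cc$, this formula defines a morphism $w$ of $\bb$, since $\sigma_J$ is multiplicative. Thus $w\mapsto wr_\un$ is an isomorphism $\Hom_\bb(Q,J)\to\Hom_\cc(i,J)$.

Next, every $w\in\End_\bb(Q)$ satisfies
\begin{equation}\label{trace}
\tr(w)=D\,\tr(\pi_\un wr_\un).
\end{equation}
To see this, put $f_k=\pi_kwr_\un$ for $k\in I_1$. Formulas \eqref{adj} and \eqref{half} give
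\[
\pi_lwr_l=\sum_{k\in I_1}\pi_l\,r_{k\otimes l}\,(\id_{l^*}\otimes f_k\otimes\id_l).
\]
In the trace of the $k$-th term, close the right strand $l$ first. This turns each $b_\mu\co k\otimes l\to l$ occurring in $\pi_lr_{k\otimes l}$ into a morphism $k\to\un$, which is zero unless $k=\un$. The term $k=\un$ has trace $d_l^2\tr(f_\un)$. Summing over $l$ proves \eqref{trace}.

Now split $Q$ into simple objects of $\bb$. Write $\id_Q=\sum_{J,\lambda}x_\lambda w_\lambda$ with $w_\lambda\co Q\to J$, $x_\lambda\co J\to Q$, and $w_\lambda x_\mu=\delta_{\lambda,\mu}\id_J$. For each $J$, the morphisms $a_\lambda=w_\lambda r_\un$ form a basis of $\Hom_\cc(i,J)$. By \eqref{trace}, $\tr(\pi_\un x_\lambda a_\mu)=\delta_{\lambda,\mu}d_J/D$, so the dual basis is $b_\lambda=(Dd_i/d_J)\,\pi_\un x_\lambda$. The left side of \eqref{orth} does not depend on the choice of bases. With these bases it equals
\[
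Dd_i\,(\id_j\otimes\pi_\un)\,\sigma_{Q,j}\,(r_\un\otimes\id_j)=Dd_i\,(\id_j\otimes\pi_\un r_j)(\coev_j\otimes\id_{i\otimes j}).
\]
Since $\pi_\un r_j=0$ for $j\neq\un$, this is the right side.
\end{proof}

\subsection{Two identities for nets}
\begin{lem}\label{l-cross}
Let $\gamma$ be a simple closed curve in a colored surface.

{\rm(a)} Suppose that a net $\Gamma$ meets $\gamma$ in one point, on an edge colored by $i\in I_g$. Let $\Gamma_{J,\lambda}$ be obtained by replacing a short piece of this edge with $a_\lambda$, a strand $J$, and $b_\lambda$, and adding $\gamma$, colored by $\omega_1$, under the strand $J$. Then
\[
D\,d_i\,\Gamma=\sum_{J\in\jj_g}\sum_\lambda d_J\,\Gamma_{J,\lambda}.
\]

{\rm(b)} Let $\gamma'$ be a simple closed curve meeting $\gamma$ transversely in one point. In a neighborhood of $\gamma\cup\gamma'$,
\[
D\cdot\bigl[\gamma'\text{ colored by }\omega_g\bigr]=\sum_{J\in\jj_g}d_J\,\bigl[\gamma'\text{ colored by }J,\text{ over }\gamma\text{ colored by }\omega_1\bigr].
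\]
\end{lem}
\begin{proof}
For (a), close up the strand $j$ in \eqref{orth} along $\gamma$, multiply by $d_j$, and sum over $j\in I_1$. For (b), apply (a) to $\gamma'$ colored by $i$ and sum over $i\in I_g$. Carry $b_\lambda$ around $\gamma'$ until it meets $a_\lambda$, and use $\sum_{i,\lambda}a_\lambda b_\lambda=\id_J$.
\end{proof}

\subsection{Standard graphs}
\begin{lem}\label{l-span}
Fix a standard graph for a colored surface $\Sigma$, with curves $\beta$. Then $\nn(\Sigma)$ is spanned by the vectors $\Omega*h_\beta(\emptyset)$, where $\Omega$ runs over the colorings of this graph.
\end{lem}
\begin{proof}
We may assume that $\Sigma$ is connected. By fusion, it is enough to consider a net which crosses each curve of $\beta$ once, along the standard graph, with a color in $I$. Apply Lemma~\ref{l-cross}(a) to each of these curves. Every resulting term has the form $\Omega_1*h_\beta(\Gamma)$. Here the layer $\Omega_1$ consists of the short arcs passing over $\beta$ and of vertical arcs at the old marked points. The net $\Gamma$ lies in the sphere $\Sigma_\beta$, which has two new marked points for each curve. What remains of the standard graph in this sphere is a star, with one ray to each marked point.

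Choose a generic point $o$ off the star. Join it to the marked points by arcs which are disjoint from each other and from the star except at their ends. Using (N2), push all edges of $\Gamma$ that cross these arcs along them and across the marked points. The net then lies in the disk complementary to the arcs. By (N1), we can replace it by the star, with a single vertex colored by some $f\in\Hom_\cc(\un,J)$. Here $J\in\bb_1$ is the product of the colors of the legs or of their duals.

Insert a small circle around $o$, colored by $D^{-1}\omega_1$. By \eqref{dim}, this changes nothing. Push the circle along the same arcs and across the marked points. It now surrounds the vertex and passes under all the legs, by (K2) and (K3) via $\sigma_J$. Let $\bar f\co\un\to J$ be the value of the encircled vertex. Slide a strand $X\in\cc_1$ over the circle as in Lemma~\ref{l-handle}, using (K1) to move it beneath $J$. This gives
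\[
\sigma_{J,X}(\bar f\otimes\id_X)=\id_X\otimes\bar f,
\]
so $\bar f$ is a morphism of $\bb$. Hence $\Gamma=\Omega_2*\emptyset$, where $\Omega_2$ is the star with a coupon colored by $\bar f$. Therefore $\Omega_1*h_\beta(\Gamma)=(\Omega_1\circ\Omega_2)*h_\beta(\emptyset)$, as required.
\end{proof}

\section{Heegaard diagrams}\label{s-heeg}

In this section we compute the surgery invariant from a Heegaard diagram.

\subsection{The formula}
A \emph{Heegaard presentation} of a colored graph $\Omega$ in a closed 3-manifold $M$ consists of:
\begin{itemize}
\item a decomposition $M=N\cup(S\times[0,1])\cup H$, where $N$ (below) and $H$ (above) are disjoint unions of handlebodies and $\Omega$ is a layer in $S\times[0,1]$;
\item systems of curves $\alpha$ and $\beta$ in $S$ bounding disks which cut $H$ and $N$, respectively, into balls;
\item a section of the bundle over each ball of $N$.
\end{itemize}
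The sections define the empty net in $S_\beta$. Let $m$ be the number of balls of $N$.

\begin{thm}\label{t-heeg}
For every Heegaard presentation,
\begin{equation}\label{heeg}
D^{-m}\,\langle\Omega*h_\beta(\emptyset)\rangle_\alpha=\tau(M,\Omega).
\end{equation}
\end{thm}

A \emph{simple move} on a cut system replaces one curve by a curve which meets it transversely in one point and misses the others. We use the theorem of Hatcher and Thurston \cite{HT} that any two cut systems in a closed connected surface are related by isotopies and simple moves. An elementary proof is given in \cite{Wa}.

\subsection{Proof of Theorem~\ref{t-heeg}}
Both sides are multiplicative, so we assume that $M$ is connected.

\emph{Step 1: reduction to cut systems.} By Section~\ref{s-eval}, we can delete curves of $\alpha$ until it is a cut system. If $m>1$, some curve $\beta_0$ of $\beta$ separates two different balls. It bounds a disk in $S_{\beta\setminus\beta_0}$, so Lemma~\ref{l-handle} and \eqref{dim} give $h_\beta(\emptyset)=D\,h_{\beta\setminus\beta_0}(\emptyset)$. Deleting $\beta_0$ thus preserves the left side of \eqref{heeg}. So we may assume that $m=1$ and that $\beta$ is also a cut system.

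Fix $S$ and $\alpha=(\alpha_1,\dots,\alpha_n)$. Call a cut system $\beta$ \emph{good} if \eqref{heeg} holds for all presentations with curves $\alpha$, $\beta$, whatever the colored graph and the section. By Lemma~\ref{l-layer}, this property is invariant under isotopy. It remains to find one good system and to show that simple moves preserve goodness.

\emph{Step 2: the sphere.} Choose $\beta$ so that $\beta_k$ meets $\alpha_k$ once and misses the other curves of $\alpha$. Then $M=S^3$.

We first move $\Omega$ off $\alpha$. Suppose that its diagram crosses $\alpha_k$. Push a short piece $e$ of the arc at this point into a lower layer, so that $\Omega=\Omega'\circ e$ and
\[
\Omega*h_\beta(\emptyset)=\Omega'*h_\beta(e*\emptyset).
\]
In the sphere $S_\beta$, the curve $\alpha_k$ becomes an arc joining two caps. Drag $e$ along this arc and across one cap. This gives an arc $e'$ missing $\alpha$, and $e*\emptyset=e'*\emptyset$ in $\nn(S_\beta)$. The colored graph $\Omega'\circ e'$ is isotopic to $\Omega$, by an isotopy in the ball bounded by $S_\beta$. So replacing $\Omega$ by $\Omega'\circ e'$ changes neither side of \eqref{heeg} and removes one intersection with $\alpha$. Repeating, we may assume that the diagram misses $\alpha$.

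Now $\alpha_k$ meets the net in a single point, lying on $\beta_k$. Since the bundle extends over $H$, the jump across $\beta_k$ is $1$. Cutting along $\alpha_k$ kills every term of $\omega_1$ except $\un$, so the curves $\beta_k$ disappear. There remains a diagram of $\Omega\subset S^3$ on the sphere $S_\alpha$, colored through a section over the ball beneath it. Its value is $F(\Omega)$. By \eqref{S1}, $\beta$ is good.

\emph{Step 3: a simple move.} Let $\beta=(\beta_1,\dots,\beta_n)$ be good and let $\beta'=(\beta'_1,\beta_2,\dots,\beta_n)$ be obtained by a simple move. Denote by $M$ and $M'$ the manifolds with diagrams $(\alpha,\beta)$ and $(\alpha,\beta')$. Consider a presentation of a colored graph $\Omega\subset M'$ with section $s$, and let $g$ be the jump of $s$ across $\beta'_1$.

Let $K$ be a copy of $\beta'_1$, framed by $S$, in a layer beneath $\Omega$. Cutting the lower handlebody of $M$ along the disks of $\beta_2,\dots,\beta_n$ gives a solid torus with core $K$. Surgery on $K$ replaces it by a solid torus with meridian $\beta'_1$. Hence $M'=M_K$, and the bundle restricts to $M\setminus(\Omega\cup K)$.

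Transport $s$ vertically to a level beneath $K$. At that level $\beta_1$ bounds a disk missing $\Omega\cup K$, and it crosses $\beta'$ just once. So there $s$ has no jump across $\beta'_1$. It therefore defines a section over the lower ball of $M$, with jump $1$ across $\beta_1$ and with the old jumps across $\beta_2,\dots,\beta_n$. It also defines a lift of $K$, at which the monodromy of the meridian is $g$. By (K3) and Lemma~\ref{l-cross}(b),
\[
D\,h_{\beta'}(\emptyset)=\sum_{J\in\jj_g}d_J\,K_J*h_\beta(\emptyset).
\]
Apply $D^{-2}\langle\Omega*\cdot\,\rangle_\alpha$ to both sides. Using the goodness of $\beta$ and then \eqref{S2}, we get
\[
D^{-1}\langle\Omega*h_{\beta'}(\emptyset)\rangle_\alpha=D^{-1}\sum_{J\in\jj_g}d_J\,\tau(M,\Omega\cup K_J)=\tau(M',\Omega).
\]
Thus $\beta'$ is good. \qed

\section{State sums}\label{s-sums}

We write the state sums of \cite{TV2,TV6} in terms of nets and bring them to Heegaard form. No invariance property is assumed.

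\subsection{Skeletons of surfaces}
A \emph{skeleton} of a colored surface $\Sigma$ is an oriented graph $A\subset\Sigma$ whose vertices have valency at least $2$ and whose complementary regions are disks, together with a section over each region. Each marked point must be a vertex, with its direction pointing into a region. We regard it as slightly displaced in that direction and joined to the vertex by a leg, along which the region is slit.

A \emph{coloring} $c$ of $A$ gives each edge an element of $I$ whose degree is the jump across that edge. The legs are colored as in a net. Each vertex $z$ then has a space $E_z(c)$ of possible colors, namely $\Hom_\cc(\un,X)$, where $X$ is the product of the incident colors or their duals. Set
\[
V(A)=\bigoplus_c\bigotimes_zE_z(c).
\]
Every $v\in V(A)$ defines a vector $\Gamma_v\in\nn(\Sigma)$.

Reversing the edges gives a skeleton $\bar A$ of $-\Sigma$, whose vertex spaces are dual to those of $A$. Let $*_z$ be the sum of tensor products of dual bases at $z$, and let $\nu$ be the number of regions of $A$. Define a tensor in $V(A)\otimes V(\bar A)$ by
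\begin{equation}\label{copair}
\sum_kv_k\otimes\bar v_k=D^{-\nu}\sum_c\Bigl(\prod_{\text{edges }e}d_{c(e)}\Bigr)\bigotimes_z*_z .
\end{equation}

\subsection{Skeletons of cobordisms}
Let $W\co\Sigma\to\emptyset$ be a cobordism containing a colored graph $\Omega$. A \emph{skeleton of $W$ over $A$} consists of a compact 2-polyhedron $P\subset W$ and a graph $T\subset P$ such that:
\begin{itemize}
\item[(i)] $P\setminus T$ is an oriented surface, whose components are called \emph{faces};
\item[(ii)] near $\partial W$, the polyhedron $P$ is the oriented cylinder over $A$, and $T$ is the cylinder over the vertices of $A$;
\item[(iii)] $P$ cuts $W$ into balls, each meeting $\partial W$ in one region of $A$ or not at all.
\end{itemize}
Let $H$ be a regular neighborhood of $T$, with its tips pulled slightly away from $\partial W$. Let $N$ be the closure of $W\setminus H$ and let $S=\partial H$, with $H$ regarded as lying above $S$. We require that $\Omega$ be a layer in a collar of $S$ in $H$, with its ends running straight down to the marked points. We choose a section over each ball of $N\setminus P$, extending those given on $\Sigma$. We also choose curves $\alpha$ in $S$ bounding disks which cut $H$ into balls.

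Such data exist for every $A$. Take the cylinder over $A$ in a collar of $\Sigma$, and add the 2-skeleton of a triangulation of the rest of $W$ compatible with $A$. By general position, $\Omega$ can be pushed into a collar of $S$.

Let $v\in V(A)$ belong to the summand of a coloring $c_0$. Let $c$ run over the colorings of the faces by elements of $I$ which extend $c_0$ and whose degrees are the jumps across the faces. The set $P\cap S$ is a net $\Gamma_{v,c}$, with edges colored by $c$ and with vertices, one at each tip of $H$, colored by $v$. The \emph{state sum} is
\begin{equation}\label{sum}
Z(W)(v)=D^{-m}\sum_c\Bigl(\prod_{\text{faces }r}d_{c(r)}^{\,\chi(r)-\epsilon(r)}\Bigr)\,\langle\Omega*\Gamma_{v,c}\rangle_\alpha .
\end{equation}
Here $m$ is the number of balls missing $\partial W$, $\chi(r)$ is the Euler characteristic of $r$, and $\epsilon(r)$ is the number of edges of $A$ in $r$.

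Skeletons of $W\co\Sigma\to\emptyset$ over $A$ and of $W'\co-\Sigma\to\emptyset$ over $\bar A$ glue to a skeleton of the closed manifold $W\cup W'$, for which
\begin{equation}\label{glue}
Z(W\cup W')=\sum_kZ(W)(v_k)\,Z(W')(\bar v_k).
\end{equation}
Indeed, each region of $A$ produces one new ball, each edge $e$ contributes one factor $d_{c(e)}$ to the weights of the faces, and each vertex $z$ produces a tube whose cutting inserts $*_z$. These are the three factors in \eqref{copair}.

\subsection{The state sum theory}\label{s-theory}
View a cobordism $M\co\Sigma_0\to\Sigma_1$ as a morphism $\Sigma_0\sqcup(-\Sigma_1)\to\emptyset$. For skeletons $A_0$, $A_1$ of its bases, use the tensor \eqref{copair} of $A_1$ to define
\[
|M|^\circ\co V(A_0)\to V(A_1),\qquad |M|^\circ(v)=\sum_kZ(M)(v\otimes\bar v_k)\,v_k .
\]
The state sum theory assigns to $\Sigma$ the image in $V(A)$ of the operator of the cylinder over $\Sigma$. The images for different $A$ are identified by the operators of cylinders, and $|M|_\cc$ is the restriction of $|M|^\circ$. We will prove that this prescription defines a graph HQFT.

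Without marked points and graphs, this is the definition of $|\cdot|_\cc$ in \cite{TV2}. (Distributing the boundary weights differently between the two bases only conjugates the operators by diagonal matrices.)

With graphs, \eqref{sum} includes the sums of \cite[Section 10.2]{TV6}. There $\Omega$ is represented by a diagram $d$ drawn in $P$, called a knotted plexus. Take for $T$ the union of $d$ and the 1-skeleton of $P$, with the coupons shrunk to points. Take one curve of $\alpha$ for each inner edge of $T$, and push $d$ along its framing onto $S$. Cutting along $\alpha$ inserts the contraction vectors of \cite{TV6}. On the sphere around a vertex of $T$ one sees the link of that point in $P$, together with:
\begin{itemize}
\item nothing more, at a vertex of $P$;
\item an arc passing over the half-planes on its framing side, at a point where $d$ crosses an edge of $P$;
\item the crossing or the coupon itself, at a crossing or a coupon of $d$.
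\end{itemize}
The arcs are colored through the section of the adjacent ball. These are the knotted nets whose values are the local weights in \cite{TV6}, and the remaining weights are those of \eqref{sum}. For cobordisms one uses the same weights, fixing the boundary colors and leaving the boundary vectors uncontracted, as we did.

\subsection{Heegaard form}
\begin{lem}\label{l-form}
Without changing $Z(W)$, one can enlarge $T$ so that the following holds. The faces missing $\partial W$ are disks. If $\beta$ is the system of their boundaries in $S$, then these disks cut $N$ into $m$ balls and a collar of $\Sigma$, and
\[
Z(W)(v)=D^{-m}\,\langle\Omega*h_\beta(\Gamma_v)\rangle_\alpha .
\]
Here $\Gamma_v$ is extended by the empty net to the $m$ spheres of $S_\beta$.
\end{lem}
\begin{proof}
Adding to $T$ a point of a face colored by $i$ lowers $\chi$ by one. It also adds to $S$ a sphere containing a circle of value $d_i$. So \eqref{sum} is unchanged.

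Next add to $T$ an arc in a face, with ends on $T$. This raises the total $\chi$ by one and adds a tube to $H$, whose belt curve we add to $\alpha$. This curve meets two oppositely directed strands, with some colors $i,j\in I$. Cutting along it gives zero unless $i=j$, and then gives $d_i^{-1}$ times the old net. Again \eqref{sum} is unchanged.

By these operations, split off a rectangle along each edge of $A$ and cut all the other faces into disks. The rectangles have weight $1$ and join the boundary balls into a collar of $\Sigma$. They meet $S$ in a copy of $A$. Each other face has weight $d_{c(r)}$, so summing over its color puts $\omega_g$ on its boundary, where $g$ is the jump across it.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s-proof}

We construct the maps $\rho$ and $\iota$ of the introduction and deduce the theorem.

\subsection{The map $\rho$}
\begin{lem}\label{l-rho}
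For each skeleton $A$ of a colored surface $\Sigma$, there is a unique linear map $\rho_A\co V(A)\to\tau(\Sigma)$ such that
\[
Z(W)=\tau(W)\,\rho_A
\]
for every $W\co\Sigma\to\emptyset$ and every choice of the data in \eqref{sum}. Its image lies in the span of the colorings of any given standard graph. Moreover, $\rho_{A\sqcup A'}(v\otimes v')=\rho_A(v)\sqcup\rho_{A'}(v')$.
\end{lem}
\begin{proof}
Let $m'$ be the number of components of $\Sigma$. Choose a standard graph in a union of handlebodies $N'$ bounded by $\Sigma$, with curves $\beta'$. Given $v\in V(A)$, use Lemma~\ref{l-span} to write
\[
\Gamma_v=D^{-m'}\sum_q\xi_q\,\Omega_q*h_{\beta'}(\emptyset),\qquad\xi_q\in\kk .
\]
This expansion does not involve $W$. Insert it in Lemma~\ref{l-form}, placing the caps of $S_\beta$ away from $\beta'$ and from the standard graph. We obtain
\[
Z(W)(v)=\sum_q\xi_q\,D^{-m-m'}\,\bigl\langle(\Omega\circ\Omega_q)*h_{\beta\cup\beta'}(\emptyset)\bigr\rangle_\alpha .
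\]
The disks bounded by $\beta\cup\beta'$ cut $N\cup N'$ into $m+m'$ balls. So each term comes from a Heegaard presentation of $\Omega\cup\Omega_q$ in $W\cup N'$. By Theorem~\ref{t-heeg},
\[
Z(W)(v)=\tau(W\circ x),\qquad\text{where } x=\sum_q\xi_q\,(N',\Omega_q).
\]
Let $\rho_A(v)$ be the class of $x$. The forms $\tau(W)$ separate the vectors of $\tau(\Sigma)$ by definition. Hence this class is independent of all choices and linear in $v$. For a disjoint union, we can take the product of the two expansions.
\end{proof}

For $\Sigma=\emptyset$, the lemma says that every state sum of a closed manifold equals its surgery invariant.

\subsection{The map $\iota$}
Using the tensor \eqref{copair}, define $\iota_A\co\tau(\Sigma)\to V(A)$ by
\[
\iota_A(x)=\sum_k\bigl(x,\rho_{\bar A}(\bar v_k)\bigr)\,v_k .
\]

\begin{lem}\label{l-iota}
We have $\rho_A\iota_A=\id_{\tau(\Sigma)}$. For any cobordism $M\co\Sigma_0\to\Sigma_1$,
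\[
|M|^\circ=\iota_{A_1}\,\tau(M)\,\rho_{A_0}.
\]
\end{lem}
\begin{proof}
Let $x\co\emptyset\to\Sigma$ and $W\co\Sigma\to\emptyset$ be cobordisms, and view $x$ also as a morphism $-\Sigma\to\emptyset$. Apply Lemma~\ref{l-rho} to the three state sums in \eqref{glue}:
\[
\tau(W\circ x)=\sum_k\tau(W)\rho_A(v_k)\cdot\bigl(x,\rho_{\bar A}(\bar v_k)\bigr)=\tau(W)\,\rho_A\iota_A(x).
\]
As $W$ is arbitrary, $\rho_A\iota_A(x)=x$. Lemma~\ref{l-rho} also gives
\[
Z(M)(v\otimes\bar v_k)=\bigl(\tau(M)\rho_{A_0}(v),\,\rho_{\bar A_1}(\bar v_k)\bigr).
\]
Substituting this in the definition of $|M|^\circ$ proves the second formula.
\end{proof}

\subsection{End of the proof}
\emph{The surgery side.} By Lemma~\ref{l-iota}, each $\rho_A$ is onto. By Lemma~\ref{l-rho}, the maps \eqref{mon} are then onto, so $\tau$ is a graph HQFT. Moreover, $\tau(\Sigma)$ and $\tau(-\Sigma)$ are spanned by the colorings of any given standard graphs. Thus $\tau$ has the description (R) of Section~\ref{s-functor}.

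That description determines a theory up to a unique isomorphism preserving the vectors $x$. Indeed, the space of $\Sigma$ is the span of the $x$ modulo the combinations annihilated by all $y$, and the matrix coefficients of all cobordisms are prescribed. Hence $\tau$ extends the surgery HQFT $\tau_\bb$. It is also the surgery graph HQFT of \cite{TV6}, which is obtained by the same method with marked points.

\emph{The state sum side.} By Lemma~\ref{l-iota}, the operator $|M|^\circ$ depends only on the morphism $M$ and on $A_0$, $A_1$, and these operators respect composition. The cylinder over $\Sigma$, with skeletons $A$ and $A'$ on its bases, acts by $\iota_{A'}\rho_A$. For $A=A'$ this is a projector onto $\iota_A(\tau(\Sigma))$, and $\rho_A$ maps its image isomorphically onto $\tau(\Sigma)$.

These isomorphisms are compatible with the identifications $\iota_{A'}\rho_A$, and they carry $|M|_\cc$ to $\tau(M)$. They respect disjoint unions by Lemma~\ref{l-rho}, and are the identity of $\kk$ for $\Sigma=\emptyset$. Therefore the prescription of Section~\ref{s-theory} defines a graph HQFT extending $|\cdot|_\cc$, and the maps $\rho_A$ form a monoidal natural isomorphism from it to $\tau$. \qed

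\end{document}
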